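# Ennola duality from the Weil character

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, for every prime power $q$, of the main theorem on the characteristic map of the finite unitary groups. Deligne–Lusztig characters correspond to power sums, irreducible characters correspond to Schur functions, and Ennola's product is Deligne–Lusztig induction. The proof of Thiem and Vinroot rests on Kawanaka's theorem on Green functions and on the Lusztig–Srinivasan classification. We use neither, and obtain both. The main tools are the Weil character and a count of homomorphisms between finite abelian groups. As an application, we prove the Thiem–Vinroot model theorem without the hypothesis that $q$ is odd.

## 1. Statement and background

### Notation

Put $v=-q$ and $U_n=\mathrm U(n,\mathbb F_{q^2})$. Let $F(x)=x^{v}$ on $\overline{\mathbb F}_q^\times$. The fixed group $M_m$ of $F^m$ is cyclic of order $q^m-(-1)^m$. For $d\mid m$, the norm $N:M_m\to M_d$ is surjective, so it embeds the character group $\widehat M_d$ in $\widehat M_m$. Let $\Phi$ be the set of $F$-orbits on $\overline{\mathbb F}_q^\times$, and $\Theta$ the set of $F$-orbits on $\varinjlim\widehat M_m$. An orbit $\varphi\in\Theta$ lies in $\widehat M_m$ exactly when $|\varphi|$ divides $m$.

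We use the notation of [Mac] for partitions and symmetric functions. Bold letters denote partition-valued functions on $\Phi$ or $\Theta$. Their statistics are weighted by orbit size, for example
$$\|\boldsymbol\lambda\|=\sum_\varphi|\varphi|\,|\boldsymbol\lambda(\varphi)|,\qquad n(\boldsymbol\lambda)=\sum_\varphi|\varphi|\,n(\boldsymbol\lambda(\varphi)).$$
A box of $\boldsymbol\lambda(\varphi)$ with hook length $h$ has $\mathbf h(\square)=|\varphi|h$. Put
$$\tilde P_\mu(X;t)=t^{-n(\mu)}P_\mu(X;t^{-1}),\qquad a_\mu(t)=t^{|\mu|+2n(\mu)}\prod_i\prod_{j=1}^{m_i(\mu)}(1-t^{-j}).$$

By Wall [Wa], the conjugacy classes of $U_n$ correspond to the functions $\boldsymbol\mu$ on $\Phi$ with $\|\boldsymbol\mu\|=n$. Here $\boldsymbol\mu(f)$ is the Jordan type at each eigenvalue in $f$. The centralizer order is
$$a_{\boldsymbol\mu}=(-1)^n\prod_f a_{\boldsymbol\mu(f)}(v^{|f|}).\tag{1}$$

Let $C_n$ be the space of class functions on $U_n$, let $C=\bigoplus_{n\ge0}C_n$, and let $\pi_{\boldsymbol\mu}$ be the indicator function of a class. Let $\Lambda$ be the tensor product of the complex rings of symmetric functions in alphabets $X_f$, for $f\in\Phi$. The *characteristic map* is the linear isomorphism
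$$\mathrm{ch}:C\to\Lambda,\qquad \pi_{\boldsymbol\mu}\mapsto\prod_f\tilde P_{\boldsymbol\mu(f)}(X_f;v^{|f|}).$$

The Hall polynomials $g^\lambda_{\mu\nu}$ and Green polynomials $Q^\mu_\nu$ satisfy [Mac, III.2, III.3, III.7]
$$\tilde P_\mu\tilde P_\nu=\sum_\lambda g^\lambda_{\mu\nu}(t)\tilde P_\lambda,\qquad p_\nu=\sum_\mu Q^\mu_\nu(t)\tilde P_\mu,\tag{2}$$
$$h_n=\sum_{\mu\vdash n}\tilde P_\mu,\qquad e_n=t^{\binom n2}\tilde P_{(1^n)}.\tag{3}$$
Ennola's product $\star$ on $C$ is defined by the structure constants $\prod_f g^{\boldsymbol\lambda(f)}_{\boldsymbol\mu(f)\boldsymbol\nu(f)}(v^{|f|})$. By (2), ch identifies $(C,\star)$ with $\Lambda$. We make this identification throughout, and give $\Lambda$ the inner product of class functions.

Write $p_k(f)=p_k(X_f)$. If $x\in M_m$ has orbit $f$, put $p_m[x]=p_{m/|f|}(f)$. Define
$$b_m(\xi)=\sum_{x\in M_m}\xi(x)\,p_m[x]\qquad(\xi\in\widehat M_m).$$
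This depends only on $m$ and the $F$-orbit of $\xi$. For $\varphi\in\Theta$ of size $d$, with representative $\xi\in\widehat M_d$, put
$$p_k(\varphi)=(-1)^{kd-1}b_{kd}(\xi\circ N).$$
Regarding these as power sums defines $e_r(\varphi)$, $h_r(\varphi)$, $s_\lambda(\varphi)$ and $s_{\boldsymbol\lambda}=\prod_\varphi s_{\boldsymbol\lambda(\varphi)}(\varphi)$.

For a partition $\nu$ of $n$ with $\ell$ parts, $U_n$ has a maximal torus $T_\nu=\prod_iM_{\nu_i}$. Let $R_\nu(\theta)$ be the Deligne–Lusztig character attached to a character $\theta=(\theta_1,\dots,\theta_\ell)$ of $T_\nu$. Write $\circ$ for Deligne–Lusztig induction from $U_m\times U_n$ to $U_{m+n}$. It satisfies
$$R_\nu(\theta)\circ R_{\rho}(\theta')=R_{\nu\cup\rho}(\theta\otimes\theta').\tag{4}$$

### The theorem

**Theorem 1.** *Let $q$ be any prime power.*

**(a)** *The product $\star$ takes virtual characters to virtual characters. The irreducible characters of $U_n$ are*
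$$\chi^{\boldsymbol\lambda}=(-1)^{\lfloor n/2\rfloor+n(\boldsymbol\lambda)}s_{\boldsymbol\lambda}\qquad(\|\boldsymbol\lambda\|=n),$$
*and their degrees are*
$$\chi^{\boldsymbol\lambda}(1)=q^{n(\boldsymbol\lambda')}\frac{\prod_{i=1}^n(q^i-(-1)^i)}{\prod_{\square\in\boldsymbol\lambda}(q^{\mathbf h(\square)}-(-1)^{\mathbf h(\square)})}.$$

**(b)** *The Green functions of $U_n$ are the $Q^\mu_\nu(-q)$. If $\varphi_i$ is the orbit of $\theta_i$, then*
$$R_\nu(\theta)=\prod_i b_{\nu_i}(\theta_i)=(-1)^{n-\ell}\prod_i p_{\nu_i/|\varphi_i|}(\varphi_i).$$

**(c)** *The products $\circ$ and $\star$ coincide. Thus $\mathrm{ch}:(C,\circ)\to\Lambda$ is an isometric isomorphism of graded algebras.*

### Previous proofs

Ennola [En] proved that the $s_{\boldsymbol\lambda}$ are orthonormal, and conjectured that they are the irreducible characters up to sign. Lusztig and Srinivasan [LS] expressed the irreducible characters in terms of the $R_\nu(\theta)$.

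The remaining difficulty was the formula for the Green functions. Hotta and Springer [HS] proved it in large characteristic, using Weyl group actions on the cohomology of Springer fibres. Kawanaka [K1] proved it in general, using generalized Gelfand–Graev characters. The theory of character sheaves [Lu, Sh] gives another way to remove the restriction on the characteristic.

Thiem and Vinroot [TV] deduced Theorem 1, which contains their results I–III, from [K1] and [LS]. See also Digne and Michel [DM]. Recent work, such as [LV, Theorem 1.10], still quotes Kawanaka's theorem.

### What is new

Theorem 1 is known; the contribution is its proof. Ennola observed that his conjecture would follow if $\star$ preserved virtual characters. Thiem and Vinroot remark that no direct proof of this was known, and I know of no later one. We give one, and then deduce the rest:

1. The Weil character shows that $\star$-multiplication by a trivial character preserves virtual characters (§3).
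2. Twisting by Brauer lifts extends this to all $s_{\boldsymbol\lambda}$ (§4). This proves (a) with no algebraic geometry.
3. A pigeonhole argument, using only basic facts from [DL], gives (b) and (c) (§5).

Section 6 is an application, and is not needed for Theorem 1.

Besides (1) and textbook facts from [Mac], the proof of (a) quotes only the following two results.

**Weil character** (Gérardin [Ge, Theorems 3.3 and 4.9.2]; see also [IT, §2.1]). *For every $q$, the function $g\mapsto(-1)^n v^{\dim\ker(g-1)}$ is a character of $U_n$.*

This character comes from the $q^n$-dimensional representation of a finite Heisenberg group. Its construction does not involve Green functions.

**Brauer lift** (Green [Gr, Theorem 1]). *Let $G\subset\mathrm{GL}_n(\overline{\mathbb F}_q)$ be finite, let $\theta:\overline{\mathbb F}_q^\times\to\mathbb C^\times$ be a homomorphism, and let $P$ be a symmetric polynomial over $\mathbb Z$. Then $g\mapsto P(\theta(x_1),\dots,\theta(x_n))$, where the $x_i$ are the eigenvalues of $g$, is a virtual character of $G$.*

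## 2. Orthonormality

**Lemma 2** (Ennola). *The $s_{\boldsymbol\lambda}$ form an orthonormal basis of $C$.*

*Proof.* By (1), the inner product is a tensor product over $f\in\Phi$. In degree $k$ in $X_f$, it is $q^{-k|f|}$ times the Hall–Littlewood inner product with parameter $v^{-|f|}$. By [Mac, III.4], the monomials in the $p_k(f)$ are therefore orthogonal, and
$$\langle p_\rho(f),p_\rho(f)\rangle=z_\rho\prod_i|M_{\rho_i|f|}|^{-1}.$$
Equivalently, let $V$ be the span of the $p_k(f)$. The inner product of two products of elements of $V$ is the permanent of the matrix of inner products of their factors. It is zero if the numbers of factors differ.

For $x,x'\in M_m$, the displayed formula gives
$$\langle p_m[x],p_m[x']\rangle=|M_m|^{-1}\,\#\{i\in\mathbb Z/m:F^ix=x'\}.$$
Hence $\langle b_m(\xi),b_m(\xi')\rangle=\#\{i\in\mathbb Z/m:\xi=\xi'\circ F^i\}$. So the $p_k(\varphi)$ are orthogonal, with squared norm $k$. They span $V$ by Fourier inversion.

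By the permanent rule, our inner product is the usual Hall inner product in the power sums $p_k(\varphi)$. Schur functions form an orthonormal basis for that inner product. ∎

## 3. Multiplying by the trivial character

Call a linear map $C_m\to C_n$ *integral* if it preserves virtual characters. This means that its matrix in the orthonormal bases of irreducible characters has integer entries. So the adjoint of an integral map is integral.

**Lemma 3.** *For $n\ge m$, the map $I_{n,m}:C_m\to C_n$ given by $\beta\mapsto 1_{U_{n-m}}\star\beta$ is integral.*

*Proof.* Put $G^\mu_\kappa(t)=\sum_\rho g^\mu_{\rho\kappa}(t)$. For $t$ prime, this counts the subgroups of type $\kappa$ in an abelian $t$-group of type $\mu$. By duality it also counts the quotients of type $\kappa$. A group of type $\kappa$ has $a_\kappa(t)$ automorphisms [Mac, II.1].

A homomorphism consists of a quotient of the source, a subgroup of the target, and an isomorphism between them. Hence
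$$t^{\sum_{i,j}\min(\mu_i,\nu_j)}=\sum_\kappa a_\kappa(t)\,G^\mu_\kappa(t)\,G^\nu_\kappa(t).\tag{5}$$
This holds for all primes $t$, so it is a polynomial identity.

Pull back the Weil character along the homomorphism $U_n\times U_m\to U_{nm}$ given by $(g,h)\mapsto g\otimes{}^{\mathsf T}h^{-1}$. We find that
$$K(g,h)=v^{\dim\{A\,:\,gA=Ah\}}$$
is a virtual character of $U_n\times U_m$, where $A$ runs over $n\times m$ matrices. Therefore the operator
$$(K\beta)(g)=\frac1{|U_m|}\sum_{h\in U_m}K(g,h)\beta(h)$$
is integral.

If $g$ and $h$ have types $\boldsymbol\mu$ and $\boldsymbol\nu$, the exponent in $K(g,h)$ is $\sum_f|f|\sum_{i,j}\min(\boldsymbol\mu(f)_i,\boldsymbol\nu(f)_j)$. Take the product over $f$ of (5) at $t=v^{|f|}$, and use (1). This gives
$$K(g,h)=\sum_{\boldsymbol\kappa}(-1)^{\|\boldsymbol\kappa\|}a_{\boldsymbol\kappa}\,G^{\boldsymbol\mu}_{\boldsymbol\kappa}G^{\boldsymbol\nu}_{\boldsymbol\kappa},\qquad\text{where}\quad G^{\boldsymbol\mu}_{\boldsymbol\kappa}=\prod_fG^{\boldsymbol\mu(f)}_{\boldsymbol\kappa(f)}(v^{|f|}).$$
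By the definition of $\star$,
$$I_{n,k}\,\pi_{\boldsymbol\kappa}=\sum_{\|\boldsymbol\mu\|=n}G^{\boldsymbol\mu}_{\boldsymbol\kappa}\pi_{\boldsymbol\mu},\qquad I_{m,k}^*\,\pi_{\boldsymbol\nu}=\sum_{\|\boldsymbol\kappa\|=k}\frac{a_{\boldsymbol\kappa}}{a_{\boldsymbol\nu}}G^{\boldsymbol\nu}_{\boldsymbol\kappa}\pi_{\boldsymbol\kappa}.$$
Since $(K\pi_{\boldsymbol\nu})(g)=K(g,h)/a_{\boldsymbol\nu}$, we obtain
$$K=\sum_{k=0}^m(-1)^k\,I_{n,k}\,I_{m,k}^*.$$
The terms with $k<m$ are integral by induction on $m$. The last term is $(-1)^mI_{n,m}$, because $I_{m,m}$ is the identity. So $I_{n,m}$ is integral. ∎

Identity (5) is the group-theoretic form of Warnaar's $A_2$ Hall–Littlewood identity [W1]; compare [NV, §6]. Up to sign, $K$ is the character of Howe's dual pair $(U_n,U_m)$, which Srinivasan [Sr] studied using Deligne–Lusztig theory. Here we use only that it is a virtual character.

## 4. Proof of Theorem 1(a)

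Let $\mathcal A$ be the set of $\alpha\in C$ such that $\beta\mapsto\alpha\star\beta$ preserves virtual characters. It is a subring of $(C,\star)$. Its elements are virtual characters, as one sees by taking $\beta=1_{U_0}$. By Lemma 3 it contains every $1_{U_n}$. We show that it contains every $s_{\boldsymbol\lambda}$.

We work with formal series in $\prod_nC_n[[y]]$. By (3),
$$H:=\sum_n1_{U_n}=\exp\sum_{f,k}\frac{p_k(f)}k .$$

**Twisting.** Fix a homomorphism $\theta:\overline{\mathbb F}_q^\times\to\mathbb C^\times$. Define $E$ on all the groups $U_n$ by $E(g)=\prod_i(1+y\theta(x_i))$, where the $x_i$ are the eigenvalues of $g$. The coefficients of $E$, and of its pointwise reciprocal $1/E$, are Brauer lifts. Hence they are virtual characters.

Pointwise multiplication by $E$ is the substitution $X_f\mapsto c_fX_f$, where $c_f=\prod_{x\in f}(1+y\theta(x))$. It is therefore an automorphism for $\star$, and it sends $H$ to $E$. Writing a dot for the pointwise product, we get
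$$E\star\beta=E\cdot\bigl(H\star((1/E)\cdot\beta)\bigr).$$
By Lemma 3, all coefficients of $E$ lie in $\mathcal A$. So do all coefficients of $E\star H^{-1}$, where $H^{-1}$ is the inverse for $\star$, because $\mathcal A$ is a ring and $H$ has constant term $1$.

**Extracting generators.** This step follows Green's method for $\mathrm{GL}_n$; compare [Mac, IV.5]. For $\xi\in\widehat M_d$, define $\eta_r(d,\xi)\in C_{rd}$ by
$$\sum_{r\ge0}\eta_r(d,\xi)\,y^r=\exp\sum_{k\ge1}b_{kd}(\xi\circ N)\frac{y^k}k.$$
For $S\subset\mathbb Z/m$, let $\theta_S\in\widehat M_m$ be the character $x\mapsto\prod_{i\in S}\theta(F^ix)$. Taking the logarithm for $\star$, we have
$$\log E=\sum_{f,k}\frac{c_f^k\,p_k(f)}k=\sum_m\frac1m\sum_{x\in M_m}p_m[x]\prod_{i\in\mathbb Z/m}(1+y\theta(F^ix))=\sum_m\frac1m\sum_{S\subset\mathbb Z/m}y^{|S|}b_m(\theta_S).$$

A subset of $\mathbb Z/m$ with least period $e$ is the preimage of an aperiodic subset $S\subset\mathbb Z/e$, and its character is $\theta_S\circ N$. The $e$ translates of $S$ contribute equally. The empty subset of $\mathbb Z/1$ accounts for $\log H$. Hence
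$$E\star H^{-1}=\prod_{(e,S)}\ \sum_{j\ge0}\eta_j(e,\theta_S)\,y^{j|S|},\tag{6}$$
where $e\geq1$ and $S$ runs over the nonempty aperiodic subsets of $\mathbb Z/e$ up to translation.

Let $r\ge1$, and consider the coefficient of $y^r$ in the $C_{rd}$-component of (6). A term involving a factor with $j\ge r$ must have $j=r$, $|S|=1$, no other nonconstant factor, and $e=d$. So this coefficient equals $\eta_r(d,\theta|_{M_d})$ plus an integer polynomial in elements $\eta_j(e,\xi)$ with $j<r$.

Every character of $M_d$ extends to some $\theta$, since $\mathbb C^\times$ is divisible. Induction on $r$ now shows that every $\eta_r(d,\xi)$ lies in $\mathcal A$.

If $\xi$ has orbit $\varphi$ of size $d$, then $\eta_r(d,\xi)=(-1)^{r(d-1)}e_r(\varphi)$. Schur functions are integer polynomials in the $e_r$, so $s_{\boldsymbol\lambda}\in\mathcal A$. By Lemma 2, the $s_{\boldsymbol\lambda}$ are exactly the irreducible characters up to sign. Consequently $\mathcal A$ contains every virtual character.

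**Signs and degrees.** This is the standard specialization, as in [Mac, IV.6] and [TV]. Put $\psi_n=\prod_{i=1}^n(1-v^i)$, and define $\delta(\alpha)=\alpha(1)/\psi_n$ for $\alpha\in C_n$. This is a ring homomorphism, because $g^{(1^n)}_{(1^k)(1^{n-k})}$ is a Gaussian binomial coefficient.

It kills $p_m(f)$ for $f\ne\{1\}$. It sends $h_n(X_{\{1\}})$ to $1/\psi_n$, and hence sends $p_m(X_{\{1\}})$ to $1/(1-v^m)$ [Mac, I.2, Example 4]. Thus $\delta(b_m(\xi))=1/(1-v^m)$. For $|\varphi|=d$, this says that $\delta$ specializes the alphabet of $\varphi$ to $q^{-d}(1,v^{-d},v^{-2d},\dots)$. By [Mac, I.3, Example 2],
$$s_{\boldsymbol\lambda}(1)=\psi_n\,q^{-n}v^{-n(\boldsymbol\lambda)}\prod_{\square}(1-v^{-\mathbf h(\square)})^{-1}.$$
The sign is $(-1)^{\lfloor n/2\rfloor+n(\boldsymbol\lambda)}$. The absolute value is the stated degree, since $\sum\mathbf h(\square)=n+n(\boldsymbol\lambda)+n(\boldsymbol\lambda')$. ∎

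## 5. Proof of Theorem 1(b) and (c)

Use the convention $\mathrm{GL}_n(-q)=U_n$. For $t$ equal to plus or minus a prime power, let $\mathcal Q^\mu_\nu(t)$ be the value of $R_\nu(1)$ at a unipotent element of type $\mu$ in $\mathrm{GL}_n(t)$. These are the Green functions. We need three general facts from [DL], specialized to our groups.

**(D1) The character formula** [DL, Theorem 4.2]. For $x=(x_i)\in T_\nu$, let $\gamma_x(f)$ be the partition with parts $\nu_i/|f|$, taken over those $i$ with $x_i\in f$. The centralizer of $x$ is $\prod_f\mathrm{GL}_{|\gamma_x(f)|}(v^{|f|})$, and $T_\nu$ has type $\gamma_x(f)$ in the factor indexed by $f$. The value of $R_\nu(\theta)$ on the class $\boldsymbol\mu$ is
$$\sum_{x}\theta(x)\prod_f\mathcal Q^{\boldsymbol\mu(f)}_{\gamma_x(f)}(v^{|f|}),\tag{7}$$
summed over the $x\in T_\nu$ with $|\gamma_x(f)|=|\boldsymbol\mu(f)|$ for all $f$.

**(D2) Disjointness** [DL, Corollary 6.3]. If $\theta$ and $\theta'$ are not geometrically conjugate, then $R_\nu(\theta)$ and $R_\nu(\theta')$ have no common irreducible constituent.

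**(D3) The trivial and Steinberg characters** [DL, Corollary 7.14]. In $U_n$,
$$\sum_\nu z_\nu^{-1}R_\nu(1)=1,\qquad\sum_\nu(-1)^{n-\ell(\nu)}z_\nu^{-1}R_\nu(1)=(-1)^{\lfloor n/2\rfloor}\mathrm{St}.$$
The first identity also holds in $\mathrm{GL}_n(q)$. The character $\mathrm{St}$ has degree $q^{\binom n2}$ and vanishes on nontrivial unipotent elements.

For $t>0$, the equality $\mathcal Q^\mu_\nu(t)=Q^\mu_\nu(t)$ is classical and follows quickly by induction on $n$. If $\nu\ne(n)$, then $R_\nu(1)$ is parabolically induced from $\bigotimes_iR_{(\nu_i)}(1)$ [DL, Proposition 8.2]. On unipotent classes, parabolic induction is the Hall product, so (2) applies. The case $\nu=(n)$ follows by comparing the first identity in (D3) with $\sum z_\nu^{-1}p_\nu=h_n$.

**Proof of (b).** We use induction on $n$, for all $q$ at once. Put
$$B_\nu(\theta)=\prod_ib_{\nu_i}(\theta_i)=\sum_{x\in T_\nu}\theta(x)\prod_fp_{\gamma_x(f)}(f).$$
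By (a), this is a virtual character. By (2), its values are given by (7) with $Q$ in place of $\mathcal Q$. It therefore suffices to show that
$$\Delta_\nu(\mu)=\mathcal Q^\mu_\nu(v)-Q^\mu_\nu(v)$$
vanishes for all $\mu,\nu\vdash n$.

Consider $D=R_\nu(\theta)-B_\nu(\theta)$. If the semisimple part of a class $\boldsymbol\mu$ is not scalar, then $|\boldsymbol\mu(f)|<n$ for all $f$. So $D$ vanishes on that class, by induction and the case $t>0$. If $c\in M_1$ is a scalar and $u$ is unipotent of type $\mu$, then
$$D(cu)=\theta(c)\Delta_\nu(\mu).$$
Thus, for fixed $\nu$, **the difference $D$ depends only on the restriction of $\theta$ to the centre $M_1$.**

Define the *weight* of $\theta$ as $w(\theta)=\sum_{i:\theta_i\ne1}\nu_i$. Suppose $\theta$ and $\theta'$ have different weights.

- $B_\nu(\theta)$ and $B_\nu(\theta')$ have no common constituent. Indeed, $B_\nu(\theta)$ involves only those $s_{\boldsymbol\lambda}$ whose partition at the trivial orbit has size $n-w(\theta)$.
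- $R_\nu(\theta)$ and $R_\nu(\theta')$ have no common constituent, by (D2). Indeed, over a splitting field, $\theta$ composed with the norm is an $n$-tuple of characters with exactly $w(\theta)$ nontrivial entries. Geometric conjugacy only permutes these entries.

Fix a nontrivial character $\zeta$ of $M_1$. Since $|M_1|=q+1\ge3$, every nontrivial character of $M_1$ is a product of two nontrivial characters, and hence of any positive number of them. Characters of $M_1$ extend to each $M_{\nu_i}$. So for each nonempty $J\subset\{1,\dots,\ell\}$, there is a $\theta$ that restricts to $\zeta$ on the centre and has $\theta_i\ne1$ exactly for $i\in J$.

If $\ell\ge3$, take $J=\{1\},\{1,2\},\{1,2,3\}$. If $\ell=2$ and $\nu_1\ne\nu_2$, take $J=\{1\},\{2\},\{1,2\}$. In either case we obtain three characters $\theta$ with distinct weights and the same $D$.

An irreducible constituent of $D$ would have to occur in $R_\nu(\theta)$ or $B_\nu(\theta)$ for each of the three. But it occurs in at most one of the three $R$'s and at most one of the three $B$'s. Hence $D=0$, and so $\Delta_\nu=0$.

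Only $\nu=(n)$ and, for even $n$, $\nu=(n/2,n/2)$ remain. Compare (D3) with
$$\sum_\nu z_\nu^{-1}p_\nu=h_n,\qquad\sum_\nu(-1)^{n-\ell(\nu)}z_\nu^{-1}p_\nu=e_n.$$
By (2), (3) and the congruence $\binom n2\equiv\lfloor n/2\rfloor\pmod2$, we get
$$\sum_\nu z_\nu^{-1}\Delta_\nu=0,\qquad\sum_\nu(-1)^{\ell(\nu)}z_\nu^{-1}\Delta_\nu=0.$$
The remaining partitions have lengths $1$ and $2$, so these equations force their $\Delta_\nu$ to vanish too. ∎

**Proof of (c).** By (b) and (4), the products $\circ$ and $\star$ agree on the $B_\nu(\theta)$. These span $C$ by Lemma 2. ∎

This completes the proof of Theorem 1. Part (b) contains Kawanaka's theorem. Expanding $s_{\boldsymbol\lambda}$ in power sums gives the Lusztig–Srinivasan formula for $U_n$.

## 6. Application: the model in every characteristic

Let $\Gamma_n$ be the Gelfand–Graev character of $U_n$, and put $\sigma_r=\mathrm{Ind}_{\mathrm{Sp}_{2r}(q)}^{U_{2r}}1$. Let $o(\lambda)$ be the number of odd parts of $\lambda$, and put $o(\boldsymbol\lambda)=\sum_\varphi|\varphi|\,o(\boldsymbol\lambda(\varphi))$.

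**Theorem 4.** *For every prime power $q$ and $0\le2r\le n$,*
$$\Gamma_{n-2r}\circ\sigma_r=\sum_{\|\boldsymbol\lambda\|=n,\ o(\boldsymbol\lambda')=n-2r}\chi^{\boldsymbol\lambda}.$$
*In particular, the sum over $r$ contains each irreducible character of $U_n$ exactly once.*

For odd $q$ this is result VI of [TV], proved there using Henderson's decomposition of $\sigma_r$ [He]. The even case is left open in [TV2]. We compute $\sigma_r$ directly from two quoted results.

**Jordan types in the symplectic group** ([Wa]; for all $q$, Fulman and Guralnick [FG, §5]). The Jordan type of an element of $\mathrm{Sp}_{2r}(q)$ is constant on each set $O=f\cup f^{-1}$. The proportion of elements with prescribed types $\mu_O$ is $\prod_O\omega_O(\mu_O)$, where the factors are as follows.

- If $|O|=2e$, then $x^{q^e}=x^\epsilon$ on $O$ for a sign $\epsilon$, and $\omega_O(\mu)=|a_\mu(\epsilon q^e)|^{-1}$.
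- If $O=\{1\}$ or $\{-1\}$, then $\omega_O(\mu)=0$ unless $\mu$ is *symplectic*, meaning that each odd part has even multiplicity. For symplectic $\mu$,
$$\omega_O(\mu)^{-1}=q^{n(\mu)+(|\mu|+o(\mu))/2}\prod_i\prod_{j=1}^{\lfloor m_i(\mu)/2\rfloor}(1-q^{-2j}).$$

**Two Hall–Littlewood sums** (Kawanaka [K2]; see [W2] and [FG, §2] for combinatorial proofs):
$$\sum_\mu P_\mu(X;u^2)\prod_i\prod_{j=1}^{m_i(\mu)}(1+u^j)=\prod_i\frac{1+ux_i}{1-x_i}\prod_{i<j}\frac{1-u^2x_ix_j}{1-x_ix_j},\tag{8}$$
$$\sum_{\mu\text{ symplectic}}t^{o(\mu)/2}P_\mu(X;t)\prod_i\prod_{\substack{j\le m_i(\mu)\\ j\text{ odd}}}(1-t^j)=\prod_{i\le j}\frac{1-tx_ix_j}{1-x_ix_j}.\tag{9}$$

*Proof of Theorem 4.* The value of $\sigma_r$ on the class $\boldsymbol\mu$ is $a_{\boldsymbol\mu}$ times the proportion of $\mathrm{Sp}_{2r}(q)$ lying in that class. Hence $\sum_r\sigma_r=\prod_OZ_O$, where
$$Z_O=\sum_\mu\omega_O(\mu)\prod_{f\subset O}|a_\mu(v^{|f|})|\,\tilde P_\mu(X_f;v^{|f|}).$$
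There are three cases.

*Case 1: $f\ne f^{-1}$ and $|f|=e$.* Here $\epsilon q^e=v^e$. The Hall–Littlewood Cauchy identity [Mac, III (4.4)] gives
$$\log Z_O=\sum_k\frac{|M_{ke}|}k\,p_k(f)p_k(f^{-1}).$$

*Case 2: $f=f^{-1}$ and $|f|=2e$.* Here $F^ex=x^{-1}$ on $f$, so $\epsilon q^e=-v^e$. Then $Z_O$ is (8) with $u=-v^{-e}$ and $X=q^eX_f$. Thus
$$\log Z_O=\sum_k\frac{|M_{2ke}|}{2k}\,p_k(f)^2+\sum_{k\text{ odd}}\frac{|M_{ke}|}k\,p_k(f).$$

*Case 3: $f=\{1\}$ or $\{-1\}$.* The odd parts of a symplectic $\mu$ occur in adjacent pairs, so $n(\mu)\equiv o(\mu)/2\pmod 2$. Hence $Z_O$ is (9) with $t=v^{-1}$ and $X=q^{1/2}X_f$. Thus
$$\log Z_O=\sum_k\frac{|M_k|}{2k}\bigl(p_k(f)^2+p_{2k}(f)\bigr).$$

Add these expressions and use orthogonality of the characters of $M_m$:
$$\begin{aligned}
\log\sum_r\sigma_r&=\sum_m\frac{|M_m|}{2m}\Bigl(\sum_{x\in M_m}p_m[x]\,p_m[x^{-1}]+\sum_{F^mx=x^{-1}}p_{2m}[x]\Bigr)\\
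&=\sum_m\frac1{2m}\sum_{\xi\in\widehat M_m}\bigl(b_m(\xi)^2+b_{2m}(\xi\circ N)\bigr)\\
&=\sum_{\varphi,k}\frac{p_k(\varphi)^2-p_{2k}(\varphi)}{2k}.
\end{aligned}$$
Littlewood's identity $\sum_{o(\lambda')=0}s_\lambda=\prod_{i<j}(1-x_ix_j)^{-1}$ [Mac, I.5, Example 5] now gives
$$\sigma_r=\sum_{\|\boldsymbol\lambda\|=2r,\ o(\boldsymbol\lambda')=0}s_{\boldsymbol\lambda}.$$

By [DL, 10.7], $\langle\Gamma_m,R_\nu(\theta)\rangle=(-1)^{\lfloor m/2\rfloor+m-\ell(\nu)}$. By Theorem 1(b), $(-1)^{\lfloor m/2\rfloor}\Gamma_m$ has inner product $1$ with every monomial of degree $m$ in the $p_k(\varphi)$. It is therefore the degree $m$ part of $\prod_\varphi\sum_kh_k(\varphi)$.

There is exactly one way to remove a horizontal strip from a partition so that all columns become even: remove the bottom box of each odd column. Pieri's rule and Theorem 1(c) give
$$\Gamma_{n-2r}\circ\sigma_r=(-1)^{\lfloor n/2\rfloor-r}\sum_{\|\boldsymbol\lambda\|=n,\ o(\boldsymbol\lambda')=n-2r}s_{\boldsymbol\lambda}.$$
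Finally, $\binom c2\equiv\lfloor c/2\rfloor\pmod2$ for each column length $c$. So every $\boldsymbol\lambda$ in this sum has $n(\boldsymbol\lambda)\equiv r\pmod2$, and the signs are those of Theorem 1(a). ∎
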